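\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ad{ad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\kk}{\mathbf{k}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Density of crystabelline representations of irregular weight}
\author{Claude}
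\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bar\rho$ be an absolutely irreducible mod $p$ representation of the absolute Galois group of $\Q_p$, of dimension $d\geq 2$, and let $p\geq\max(7,d)$. We show that the crystabelline deformations with Hodge--Tate weights in $\{0,1\}$ are Zariski-dense in the generic fiber of the universal deformation ring of $\bar\rho$. For generic $\bar\rho$ we show that the crystabelline deformations of a fixed weight are dense if and only if the weight is not scalar. The proof is local. It uses an infinite fern made of explicit one-parameter families of trianguline representations that run into the boundary of weight space.
\end{abstract}
\maketitle

\section{Introduction}

Crystalline points are Zariski-dense in the deformation spaces of mod $p$ representations of the Galois group of a $p$-adic field $K$. This was shown in increasing generality by Colmez \cite{Co1}, Kisin \cite{Ki}, Chenevier \cite{Ch}, Nakamura \cite{Na} and B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP2}, using local versions of the infinite fern of Gouv\^ea and Mazur \cite{GM}.

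Hellmann and Schraen \cite{HS} discovered that one may fix the Hodge--Tate weights if one allows abelian ramification. For an absolutely irreducible $\bar\rho\not\cong\bar\rho(1)$ of dimension $d$ with $p\nmid 2d$, they proved that the crystabelline points of any fixed \emph{regular} weight are dense in $\Spec R_{\bar\rho}[1/p]$. Emerton and Pa\v{s}k\=unas \cite{EP} treated supercuspidal points as well, and the hypotheses on $\bar\rho$ were removed in \cite{BIP}.

These results on fixed weights use automorphic forms on definite unitary groups, whose Galois representations have regular weights. There is a local difficulty too. For an irregular weight, the crystabelline locus has smaller dimension than the fiber of the space of trianguline representations in which it lies \cite[Remark 2.8]{HS}. In particular the results say nothing about potentially Barsotti--Tate representations when $d>2$.

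In this paper we show that, for $K=\Q_p$, regularity is not needed. Let $\Gcal={\rm Gal}(\bar\Q_p/\Q_p)$ and let $\bar\rho:\Gcal\to\GL_d(\F)$ be continuous and absolutely irreducible, with $d\geq2$ and $\F$ finite of characteristic $p$. On inertia $\bar\rho$ is $\bigoplus_{l\in\Z/d}\omega_d^{p^lr}$, where $\omega_d$ is a fundamental character of level $d$ and $0<r<p^d-1$. Writing $\{\cdot\}$ for the fractional part, we put
\[\vartheta_l=\Big\{\frac{p^lr}{p^d-1}\Big\},\qquad r_l=p\vartheta_l-\vartheta_{l+1},\qquad a(\bar\rho)=\#\{l\in\Z/d\mid\vartheta_l>\vartheta_{l+1}\}.\]
The $\vartheta_l$ are pairwise distinct, the $r_l$ are the digits of $r$ in base $p$, and $0<a(\bar\rho)<d$. We call two digits \emph{distant} if their difference has distance at least $d+4$ from $p\Z$. We call $\bar\rho$ \emph{generic} if its $d$ digits are pairwise distant; this forces $p\geq d(d+4)$.

\begin{theo}\label{Thm1}
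Let $\bar\rho$ be generic and let $\kk=(k_1\geq\dots\geq k_d)\in\Z^d$. The crystabelline representations of Hodge--Tate weight $\kk$ are Zariski-dense in $\Spec R_{\bar\rho}[1/p]$ if and only if $k_1\neq k_d$.
\end{theo}

For instance, the theorem applies to $\kk=(1,0,\dots,0)$. The crystabelline locus of a given inertial type then has dimension $d$, in a space of dimension $d^2+1$. The next result needs no genericity.

\begin{theo}\label{Thm2}
Let $p\geq\max(7,d)$. For every absolutely irreducible $\bar\rho$, the crystabelline representations with Hodge--Tate weights in $\{0,1\}$ are Zariski-dense in $\Spec R_{\bar\rho}[1/p]$.
\end{theo}

For $d=2$ this is the question of Colmez answered in \cite{HS}. Both theorems follow from a more precise statement. We say that an integer $0<a<d$ is \emph{adapted} to $\bar\rho$ if one of the following holds:
\begin{enumerate}
\item[(a)] $a=a(\bar\rho)$;
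\item[(b)] $p>d^2$, and there is a subset $I\subset\Z/d$ with $a$ elements such that $r_i$ and $r_j$ are distant for all $i\in I$ and $j\notin I$.
\end{enumerate}

\begin{theo}\label{Thm3}
Let $p\geq\max(7,d)$ and let $\kk=(k_1\geq\dots\geq k_d)\in\Z^d$. Assume that $k_a>k_{a+1}$ for some $a$ adapted to $\bar\rho$. Then the crystabelline representations of Hodge--Tate weight $\kk$ are Zariski-dense in $\Spec R_{\bar\rho}[1/p]$.
\end{theo}

The statement one would most like is Theorem \ref{Thm1} for every $K$, every $p$ and every irreducible $\bar\rho$. We do not prove this. Our constructions are specific to $\Q_p$, they use $p\geq\max(7,d)$, and for non-generic $\bar\rho$ we do not decide the non-scalar weights without a jump at an adapted place.

The proof goes as follows. In Section \ref{secarcs} we write down extensions of a direct sum of rank one $(\varphi,\Gamma)$-modules by another such sum, over an annulus that runs into the boundary of weight space. When such a family comes from deformations of $\bar\rho$ we call it an \emph{arc}. Elements of $R_{\bar\rho}$ give bounded functions on an arc, and it follows that arcs lie in the closure of the crystabelline points of weight $\kk$.

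The main step is Theorem \ref{pivot}. At a highly ramified Barsotti--Tate point of an arc, it exchanges a character of the submodule with a character of the quotient, and shows that the new triangulation again moves in an arc. For $d=2$ this is a local counterpart of the Atkin--Lehner symmetry of the spectral halo of Liu, Wan and Xiao \cite{LWX}; see \cite{An} for related results on two-dimensional crystabelline deformation rings. Our proof instead puts into a family the classical evaluation of Gauss sums of even conductor by stationary phase.

In Section \ref{secmain} we construct one arc for each adapted $a\geq a(\bar\rho)$, which suffices by duality. We then show that the tangent vectors of the arcs through a suitable point span the whole tangent space. As in the work of Hellmann, Margerin and Schraen \cite{HMS}, this is reduced to linear algebra on $D_{\rm dR}$.

\bigskip

{\bf Notations:} From now on $p\geq\max(7,d)$. Let $L$ be a finite extension of $\Q_p$ with ring of integers $\Ocal$ and residue field $\F$. Our theorems are insensitive to enlarging $L$, which we do freely. We write $R_{\bar\rho}$ for the universal deformation ring over $\Ocal$ and $\mathfrak X_{\bar\rho}$ for its rigid generic fiber. The cyclotomic character has Hodge--Tate weight $+1$. For $x\in\Z_p^\times$ we write $x=\omega(x)\langle x\rangle$, with $\omega$ the Teichm\"uller character.

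The variable of the Robba ring is $u$. We put $z=1+u$ and $t=\log z$, so that $\varphi(z)=z^p$ and $\gamma(z)=z^\gamma$ for $\gamma\in\Gamma=\Z_p^\times$. Bases are row vectors: if $\varphi(w)=wP$, then the matrix of $\varphi$ in the basis $wg$ is $g^{-1}P\varphi(g)$. For $s\in\Q^d$ we write $u^s$ for the diagonal matrix with entries $u^{s_l}$. Finally $M=p^d-1$ and $\theta_l=(p-1)\vartheta_l$.

\section{Arcs of trianguline representations}\label{secarcs}

\subsection{The parameters}
Let $\pi$ be the coordinate on the open unit disc over $L$. Put
\[\varpi=\pi^{3(p-1)M},\qquad q=1+\varpi^2,\qquad \A_n=\big\{|\pi|<1,\ |p|\leq|\varpi|^{2(p-1)p^{2n-1}}\big\}\quad(n\geq1).\]
The annuli $\A_n$ shrink towards the boundary of the disc. The points where $q$ is a root of unity of order $p^{2n}$ lie on the inner boundary of $\A_n$. Over $\A_n$ we consider the relative annulus
\[\Ycal=\{|\varpi|^p\leq|u|\leq|\varpi|\}.\]
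The Frobenius maps its \emph{outer circle} $|u|=|\varpi|$ onto its \emph{inner circle} $|u|=|\varpi|^p$. We will use without comment that $|\xi^{p^m}-1|=|\xi-1|^{p^m}$ whenever $|p|<|\xi-1|^{(p-1)p^{m-1}}<1$.

All estimates are meant for the supremum norm on the fiber over each point $\pi$. A function is \emph{moderate} if it is bounded by $|\pi|^{-C}$ for some constant $C$. A moderate function on $\A_n$ is a Laurent series with coefficients in $\Ocal$. If it is nonzero, it has finitely many zeros. If its reduction in $\F((\pi))$ is nonzero, it has a moderate inverse on some smaller $\A_{n'}$.

\begin{defn}
A \emph{datum} $\dd=(I,k,h,c,\alpha,S)$ over $\A_n$ consists of
\begin{enumerate}
\item[(i)] a partition $\Z/d=I\sqcup J$ into non-empty subsets;
\item[(ii)] integers $k_l,h_l$ with $k_i>k_j$ for $i\in I$, $j\in J$, and elements $c_l\in\Z_p$ that are pairwise distinct modulo $p$;
\item[(iii)] a diagonal matrix $\alpha=(\alpha_l)$ of functions on $\A_n$, with $\alpha^{\pm1}$ moderate and $|\alpha_i|<1<|\alpha_j|$ for $i\in I$, $j\in J$;
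\item[(iv)] a matrix $S=(S_{ij})_{i\in I,j\in J}$ of moderate functions on $\A_n$.
\end{enumerate}
It is \emph{Barsotti--Tate} if $k_i=1$ for $i\in I$ and $k_j=0$ for $j\in J$. We attach to $\dd$ the characters of $\Z_p^\times$
\[\chi_l(x)=\omega(x)^{h_l}q^{c_l\log x},\qquad\kappa_l(x)=x^{k_l}\chi_l(x).\]
\end{defn}

The letters $i$ and $j$ will denote elements of $I$ and $J$. We regard an $I\times J$ matrix as a $d\times d$ matrix whose other entries are zero.

\subsection{The $(\varphi,\Gamma)$-modules}
We use Colmez's dictionary between polar parts and functions on $\Z_p$ \cite{Co2}. For an analytic function $f$ on the outer circle put
\[\hat f(x)=-{\rm res}\big(fz^{-x}\tfrac{dz}{z}\big),\qquad x\in\Z_p.\]
Then $\hat f=0$ if and only if $f$ extends to the disc $|u|\leq|\varpi|$. Multiplication by $z^b$ translates $\hat f$ by $b$, and $\widehat{\gamma(f)}(x)=\gamma^{-1}\hat f(x/\gamma)$. Suppose that $f$ is rational, vanishes at infinity and has all its poles inside the circle. By the residue theorem, $\hat f(x)$ is then the coefficient of $z^x$ in the Taylor series of $f$ at $z=0$, for every integer $x\geq0$.

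\begin{lem}\label{mahler}
Let $|w|<1$, let $\varrho<1$ and let $g(x)=\sum_{m\geq1}g_mx^m\in\Z_p\langle x\rangle$. Assume that
\[|w|\max(|p|,|w|^{p-1})^{v_p(g_m)}\leq\varrho^m\quad\text{for all }m.\]
Then the $m$-th Mahler coefficient of $(1+w)^{g(x)}$ is bounded by $\varrho^m$ for all $m$.
\end{lem}
\begin{proof}
The functions satisfying the conclusion form a closed subring of the continuous functions, because an integer-valued polynomial of degree $m$ is an integral combination of $\binom x0,\dots,\binom xm$. Write $(1+w)^{g_m}=1+w_m$. The assumption gives $|w_m|\leq\varrho^m$, so $(1+w_m)^{x^m}=\sum_v\binom{x^m}{v}w_m^v$ lies in this subring. Now take the product over $m$.
\end{proof}

Let $\kappa(x)=x^k\omega(x)^hq^{c\log x}$, with $k,h\in\Z$ and $c\in\Z_p$. For $0<b<p$ let $F_{b,m}\in\Z_p[[\pi]]$ be the Mahler coefficients of
\begin{equation}\label{coset}
\kappa(b+px)=\kappa(b)\,\kappa(\exp p)^{\log(1+px/b)/p}.
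\end{equation}
Lemma \ref{mahler} gives $|F_{b,m}|\leq|\varpi|^{2pm}$ on $\A_1$. Hence
\begin{equation}\label{defell}
\ell_\kappa=\sum_{m\geq0}\sum_{b=1}^{p-1}F_{b,m}\frac{z^{b+pm}}{(1-z^p)^{m+1}}
\end{equation}
converges for $|\varpi|\leq|u|<1$, and its $m$-th term is bounded by $|\varpi|^{p(m-1)}$ on the outer circle. The function $\hat\ell_\kappa$ is $\kappa$, extended by zero. If $\kappa'$ is a second character of this form, the $m$-th terms of $\ell_\kappa$ and $\ell_{\kappa'}$ differ by at most $|\kappa-\kappa'|\,|\varpi|^{-p(m+1)}$. Taking the geometric mean of the two bounds gives
\begin{equation}\label{contell}
|\ell_\kappa-\ell_{\kappa'}|\leq|\kappa-\kappa'|^{1/2}|\varpi|^{-p}\quad\text{on the outer circle.}
\end{equation}

Given a datum $\dd$, let $\ell_{ij}=\ell_\kappa$ for $\kappa(x)=\kappa_i(x)\kappa_j(x)^{-1}x^{-1}$. Let $D(\dd)$ be the free module with basis $(w_l)$ over the relative Robba ring of $\A_n$, with Frobenius matrix
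\[P=\big(1+(S_{ij}\ell_{ij})\big)\alpha.\]
We let $\gamma\in\Gamma$ act by
\[\gamma(w_i)=\kappa_i(\gamma)w_i,\qquad\gamma(w_j)=\kappa_j(\gamma)\Big(w_j+\sum\nolimits_iS_{ij}m_{ij}(\gamma)w_i\Big),\]
where $m_{ij}(\gamma)$ is the analytic function on the open unit disc that satisfies
\[\big(1-\tfrac{\alpha_i}{\alpha_j}\varphi\big)m_{ij}(\gamma)=\ell_{ij}-\tfrac{\kappa_i(\gamma)}{\kappa_j(\gamma)}\gamma(\ell_{ij}).\]
The right hand side has transform zero, so it extends to the open disc. As $|\alpha_i/\alpha_j|<1$, a geometric series gives a unique solution, and it is continuous in $\gamma$. The equation says that $\gamma$ commutes with $\varphi$, and uniqueness gives the cocycle relation.

Thus $D(\dd)$ is a $(\varphi,\Gamma)$-module. It is an extension of a direct sum of rank one modules indexed by $J$ by a direct sum of rank one modules indexed by $I$.

\subsection{Construction of Galois representations}

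\begin{defn}\label{defadm}
A datum over $\A_n$ is \emph{admissible} if there are
\begin{enumerate}
\item[(i)] $s\in\Q^d$ with $s_l+\theta_l\in\Z$ for all $l$,
\item[(ii)] $C_0\in\GL_d(\Ocal)$ such that $P_0=u^{-s}C_0u^{ps}$ has entries in $\Ocal[u^{\pm1}]$,
\item[(iii)] an invertible matrix $g$ on $\Ycal$ with $g^{\pm1}$ moderate, and $\epsilon>0$,
\end{enumerate}
such that $\|g^{-1}P\varphi(g)P_0^{-1}-1\|\leq|\pi|^\epsilon$ on the outer circle. Here
\[\|X\|=|u^sXu^{-s}|=\max\nolimits_{l,m}|X_{lm}|\,|u|^{s_l-s_m}.\]
\end{defn}

\begin{rem}\label{open}
Let $\dd$ be admissible. As $g^{\pm1}$ is moderate, there is an integer $N$ with the following property. Let $\dd'$ be a datum over the same or a smaller annulus, with Frobenius matrix $P'$. Assume that
\[|\Psi P'\varphi(\Psi)^{-1}-P|\leq|\pi|^N\quad\text{on the outer circle,}\]
for an invertible matrix $\Psi$ on $\Ycal$ with $\Psi^{\pm1}$ moderate. Then $\dd'$ is admissible, with $g'=\Psi^{-1}g$.

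By \eqref{contell}, this applies with $\Psi=1$ when $\dd'$ has the same partition as $\dd$, and its $\kappa_l$, $\alpha$ and $S$ agree with those of $\dd$ up to a sufficiently high power of $|\pi|$.
\end{rem}

The proof of the next proposition follows the method of Kedlaya and Liu \cite{KL}.

\begin{prop}\label{galois}
Let $\dd$ be an admissible datum over $\A_n$. After enlarging $L$, there are a twist $\bar\rho_\dd$ of $\bar\rho$ by a character and a morphism $f_\dd:\A_n\to\mathfrak X_{\bar\rho_\dd}$ with the following property. Over every finite closed subscheme of $\A_n$, the module $D(\dd)$ is the $(\varphi,\Gamma)$-module of the pullback of the universal deformation.
\end{prop}
\begin{proof}
Fix a closed subannulus $\Sp B\subset\A_n$ and write $g^{-1}P\varphi(g)=(1+X)P_0$. Let $X_+$ be the part of $X$ that consists, in the entry $(l,m)$, of the monomials $u^v$ with $v+s_l-s_m>0$. It converges on $\Ycal$. Its norm on the inner circle is at most $|\varpi|^{(p-1)/M}$ times its norm on the outer circle. Replacing $g$ by $g(1+X_+)$ replaces $1+X$ by
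\[(1+X_+)^{-1}(1+X)\big(1+P_0\varphi(X_+)P_0^{-1}\big).\]
This does not increase $\|X\|$, and it multiplies $\|X_+\|$ by at most $\max(\|X\|,|\varpi|^{(p-1)/M})$. Passing to the limit we may assume that $X_+=0$.

Then $X$ converges for $|\varpi|\leq|u|<1$ and satisfies $\|X\|\leq|\pi|^\epsilon$ there. In particular its coefficients lie in the ideal $B^{\circ\circ}$ of topologically nilpotent elements. Put $P_1=(1+X)P_0$. The relation $g=P\varphi(g)P_1^{-1}$ extends $g$ to $|\varpi|^p\leq|u|<1$, so $wg$ is a basis of $D(\dd)$ over $\Sp B$. The matrix $G$ of $\gamma\in\Gamma$ in this basis satisfies $\varphi(G)=P_1^{-1}G\gamma(P_1)$. Hence $\|G\|$ takes the same value on the circles of radius $\varrho$ and $\varrho^p$, for $\varrho$ close to $1$. Therefore $G$ has bounded coefficients.

Let $\mathbf A$ be Fontaine's Cohen ring of $\F_p((u))^{\rm sep}$, and let $\mathbf A_B$ be the $p$-adic completion of $B^\circ((u))\otimes_{\Z_p((u))}\mathbf A$. The map $\varphi-1$ is surjective on $\mathbf A_B$ with kernel $B^\circ$, as one checks modulo $p$. By Fontaine's equivalence there is $Y_0\in\GL_d(\Ocal\otimes_{\Z_p}\mathbf A)$ with $P_0\varphi(Y_0)=Y_0$. Successive approximation gives $Y\in\GL_d(\mathbf A_B)$ with $P_1\varphi(Y)=Y$ and $Y\equiv Y_0$ modulo $B^{\circ\circ}$. The $\varphi$-invariants in $\mathbf A_B[1/p]^d$ therefore form a free $B$-module $V_B$ of rank $d$ with an action of $\Gcal$. Over a finite subscheme, $D(\dd)$ is \'etale and $V_B$ specializes to the associated representation.

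Let $\bar\rho_x$ be the semisimplified reduction of $V_B$ at a point $x$. Its restriction to the Galois group of $\Q_p(\mu_{p^\infty})$ depends only on the reduction of $P_0$. The solutions of the reduced equation are combinations of the $u^{-s_l}$ with constant coefficients. The Galois group $\Gcal'$ of $\Q_p^{\rm ab}$ acts on $u^{(p-1)/M}$ through a fundamental character of level $d$, and $-s_l\equiv(p-1)p^lr/M$ modulo $\Z$. So $\bar\rho_x$ and $\bar\rho$ are isomorphic on $\Gcal'$. The abelian group $\Gcal/\Gcal'$ has an eigenvector in ${\rm Hom}_{\Gcal'}(\bar\rho,\bar\rho_x)\otimes\bar\F_p$. Hence $\bar\rho_x$ is a twist of $\bar\rho$.

Only finitely many twists have a given restriction to the Galois group of $\Q_p(\mu_{p^\infty})$. As the traces of $V_B$ are analytic functions and $\Sp B$ is connected, $\bar\rho_x$ does not depend on $x$. We call it $\bar\rho_\dd$. Its deformation ring is topologically generated by finitely many traces, and its deformations are determined by their traces \cite{Ca}. So the traces of $V_B$ define the required morphism on $\Sp B$. These morphisms glue as $B$ varies.
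\end{proof}

We call $f_\dd$ the \emph{arc} attached to $\dd$. An element of $R_{\bar\rho_\dd}$ pulls back to a function bounded by $1$. Hence it vanishes on the arc as soon as it vanishes at infinitely many points of $\A_n$.

\begin{prop}\label{weights}
Let $\dd$ be an admissible Barsotti--Tate datum with $|I|=a$. Let $\kk=(k_1\geq\dots\geq k_d)$ satisfy $k_a>k_{a+1}$. If $f\in R_{\bar\rho_\dd}$ vanishes at all crystabelline points of weight $\kk$, then it vanishes on the arc $f_\dd$.
\end{prop}
\begin{proof}
Write $\dd=(I,k^0,h,c,\alpha,S)$. Renumber the entries of $\kk$ so that the $a$ largest are indexed by $I$. For $N\geq1$ put
\[\dd_N=\big(I,\ k,\ h+k^0-k,\ c+p^N(k^0-k),\ \alpha,\ S\big).\]
Its characters are $\kappa_l(x)\big(\langle x\rangle q^{-p^N\log x}\big)^{k_l-k^0_l}$. By Remark \ref{open} there is one $n$ such that $\dd_N$ is admissible over $\A_n$ for all large $N$. At a point where $q^{p^{N+1}}=\exp(p)$, the modules $D(\dd_N)$ and $D(\dd)$ coincide. These points tend to the boundary with $N$. So $\bar\rho_{\dd_N}\cong\bar\rho_\dd$ for large $N$, and it suffices to show that $f$ vanishes on $f_{\dd_N}$.

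Consider a point of $\A_n$ where $q$ is a root of unity. There the characters $\chi_l$ of $\dd_N$ have finite order and are pairwise distinct. An extension of two rank one modules with locally algebraic characters is de Rham if the submodule has the larger weight \cite[Proposition 2.6]{HS}. The class of $D(\dd_N)$ is a sum of such classes, so $D(\dd_N)$ is de Rham of weight $\kk$ at this point. It is therefore potentially semistable \cite{Be}, and inertia acts on $D_{\rm pst}$ through the $\chi_l$. The monodromy operator commutes with inertia, so it is zero. Thus the point is crystabelline of weight $\kk$. There are infinitely many such points.
\end{proof}

\section{Change of triangulation}\label{secpivot}

In this section $\dd$ is a Barsotti--Tate datum. We put $\chi_{ij}=\chi_i/\chi_j$ and $c_{ij}=c_i-c_j\in\Z_p^\times$, so that $\ell_{ij}=\ell_{\chi_{ij}}$. We normalize $S$ by
\[S^\natural_{ij}=\chi_{ij}(c_{ij})q^{-c_{ij}}S_{ij}.\]
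We call $\dd$ \emph{nondegenerate} if all minors of the $I\times J$ matrix $S^\natural$ have nonzero reduction in $\F((\pi))$.

\subsection{The extension classes near their singularities}
We work over $\A_n$ and put
\[\tau=|\varpi|^{2p^{2n-1}},\qquad\eta=\tau^{7/6},\qquad Q=q^{p^n},\qquad x_b=1-(zq^b)^{p^n}\quad(0\leq b<p^n).\]
Then
\begin{equation}\label{sizes}
|p|\leq\tau^{p-1},\qquad|Q^{p^n}-1|\leq\tau^p,\qquad|Q^b-1|\geq\tau\ \text{ if }p^n\nmid b.
\end{equation}
Let $\Sigma$ be the set of integers $0<b<p^n$ prime to $p$. For $b\in\Sigma$ let $\Delta_b$ be the disc $|zq^b-1|\leq\eta^{1/p^n}$, that is, $|x_b|\leq\eta$. These discs are disjoint and lie in the circle $|u|=|\varpi|^2$. On $\Delta_b$ we have $|x_{b'}|\geq\tau$ for $b'\neq b$. Let $\Omega\subset\Ycal$ be the complement of the open discs $|x_b|<\eta$, $b\in\Sigma$. Let $\Xi_b$ be the diagonal matrix with entries
\[\Xi_{b,l}=\chi_l(b)^{-1}(zq^b)^{c_l/b}.\]
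These entries are units of absolute value $1$ on the open unit disc.

\begin{lem}\label{phase}
The function $\ell_{ij}$ extends to $\Omega\cup\{|u|\leq|\varpi|^p\}$ and is bounded there by $\eta^{-1}$. On the boundary circle $\partial\Delta_b$ we have
\[\ell_{ij}=\chi_{ij}(c_{ij})q^{-c_{ij}}\frac{\Xi_{b,i}}{\Xi_{b,j}}\Big(\frac1{x_b}+E\Big)+H,\]
where $|E|\leq\tau^{p-1}\eta^{-3}$, and $H$ is analytic on $\Delta_b$ with $|H|\leq\tau^{-1}$. At a point where $q$ has order $p^{2n}$ we have $E=0$.
\end{lem}
\begin{proof}
Write $\chi=\chi_{ij}$ and $c=c_{ij}$. The elements $c/b$, $b\in\Sigma$, represent $(\Z/p^n)^\times$. We have
\[\chi(c/b+p^nx)=\chi(c/b)\,Q^{bx}\,(Q^{p^n})^{g(x)},\qquad g(x)=\frac{c\log(1+p^nbx/c)-p^nbx}{p^{2n}}.\]
The series $g$ starts in degree $2$, and its coefficient of $x^m$ has valuation $n(m-2)-v_p(m)\geq(m-2)/2$. Let $G_{b,m}$ be the Mahler coefficients of $(Q^{p^n})^{g(x)}$. By \eqref{sizes} and Lemma \ref{mahler},
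\[G_{b,0}=1,\qquad|G_{b,1}|\leq\tau^p,\qquad|G_{b,m}|\leq\tau^{(p-1)m/2}.\]
Consider the function
\[\tilde\ell=\sum_{b\in\Sigma}\chi(c/b)z^{c/b}\sum_{m\geq0}G_{b,m}\frac{(1-x_b)^m}{x_b^{m+1}}.\]
The inner sum converges for $|x_b|\geq\eta$ and has absolute value $|x_b|^{-1}$. On $\partial\Delta_b$ it equals $1/x_b+E$, with $E$ as in the statement.

By construction $\tilde\ell$ has transform $\chi$. So $\ell_{ij}-\tilde\ell$ extends to the disc $|u|\leq|\varpi|$. It is bounded by $|\varpi|^{-p^n}\leq\tau^{-1}$ on the outer circle, hence on the whole disc. The terms of $\tilde\ell$ indexed by $b'\neq b$ are analytic on $\Delta_b$ and bounded there by $\tau^{-1}$. Finally $\chi(c/b)z^{c/b}=\chi(c)q^{-c}\,\Xi_{b,i}/\Xi_{b,j}$.
\end{proof}

We write $\ll$ for an inequality that holds up to a factor $|\pi|^{-C}$, with $C$ \emph{independent of $n$}. The lemma for $n=1$ shows that $|\ell_{ij}|\ll1$ on the outer circle and on the disc $|u|\leq|\varpi|^p$. Define a matrix on $\Omega$ by
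\[U=1+\Big(S_{ij}\sum_{m\geq0}(\alpha_i/\alpha_j)^m\varphi^m(\ell_{ij})\Big).\]
The terms with $m\geq1$ are analytic on the disc $|u|\leq|\varpi|$ and are $\ll1$ there. So $|U^{\pm1}|\ll1$ on both boundary circles of $\Ycal$. On the outer circle we have
\begin{equation}\label{split}
P=U\alpha\,\varphi(U)^{-1}.
\end{equation}
In other words, the basis $e=wU$ satisfies $\varphi(e_l)=\alpha_le_l$.

The product of two $I\times J$ matrices is zero. Hence Lemma \ref{phase} gives, on $\partial\Delta_b$,
\begin{equation}\label{local}
U=(1+H_b)\,\Xi_b\,(1+S^\natural/x_b)(1+E_b)\,\Xi_b^{-1}.
\end{equation}
Here $H_b$ and $E_b$ are $I\times J$ matrices, $H_b$ is analytic on $\Delta_b$, $|H_b|\ll\tau^{-1}$ and $|E_b|\ll\tau^{p-1}\eta^{-3}$.

\begin{rem}\label{special}
Consider a point where $q$ has order $p^{2n}$. The zeros of $t$ in $\Ycal$ are the primitive $p^{2n}$-th roots of unity, and none lies in $\Omega$. On $\Delta_b$ we have $-p^nt=-\log(1-x_b)$. Since $\eta<|p|^{1/(p-1)}$ at this point, this is $x_b$ times a unit congruent to $1$ modulo $x_b$. As $E_b=0$, the matrix $tU$ is analytic on $\Ycal$. By \eqref{split}, $e$ extends to a basis of $D(\dd)[1/t]$.

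Moreover $\gamma(e_l)=\kappa_l(\gamma)e_l$. Indeed, $\gamma(e_j)-\kappa_j(\gamma)e_j=\sum_i\mu_iw_i$, where $\mu_i$ is meromorphic on $|u|\leq|\varpi|$, analytic near $u=0$, and satisfies $\mu_i=(\alpha_i/\alpha_j)\varphi(\mu_i)$. Taking norms on a small disc gives $\mu_i=0$.
\end{rem}

\subsection{Comparison of two arcs}
Fix $i_0\in I$ and $j_0\in J$. Let $I'\sqcup J'$ be the partition obtained by exchanging them. Write $\delta(f)$ for the diagonal matrix with entry $f$ at $j_0$, entry $f^{-1}$ at $i_0$, and $1$ elsewhere. Assume that $\sigma=S^\natural_{i_0j_0}$ is invertible. Define an $I'\times J'$ matrix $S'^\natural$ by
\[S'^\natural_{j_0i_0}=\frac1\sigma,\quad S'^\natural_{ii_0}=-\frac{S^\natural_{ij_0}}\sigma,\quad S'^\natural_{j_0j}=\frac{S^\natural_{i_0j}}\sigma,\quad S'^\natural_{ij}=S^\natural_{ij}-\frac{S^\natural_{ij_0}S^\natural_{i_0j}}\sigma,\]
where $i\neq i_0$ and $j\neq j_0$. This is the transition between two standard charts of a Grassmannian. In particular each minor of $S'^\natural$ is $\pm\sigma^{-1}$ times a minor of $S^\natural$, possibly the empty one.

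\begin{lem}\label{algebra}
Let $v$ be a unit on $\Delta_b$ that is congruent to $1$ modulo $x_b$. Then the matrix
\[(1+S^\natural/x_b)\,\delta(vx_b)\,(1+S'^\natural/x_b)^{-1}\]
is analytic on $\Delta_b$ and has determinant $1$.
\end{lem}
\begin{proof}
For $v=1$, its columns indexed by $i\neq i_0$, by $j_0$, by $i_0$ and by $j\neq j_0$ are the coordinates of
\[w_i,\qquad x_bw_{j_0}+\sum\nolimits_{i\in I}S^\natural_{ij_0}w_i,\qquad-\sigma^{-1}w_{j_0},\qquad w_j-\sigma^{-1}S^\natural_{i_0j}w_{j_0}.\]
For general $v$ we multiply on the left by $(1+S^\natural/x_b)\delta(v)(1+S^\natural/x_b)^{-1}$. The off-diagonal entries of this matrix are $S^\natural_{ij}(\delta(v)_j-\delta(v)_i)/x_b$, and these are analytic.
\end{proof}

\begin{theo}\label{pivot}
Let $\dd$ be an admissible nondegenerate Barsotti--Tate datum. Put $\lambda=\prod_{b\in\Sigma}(1-Q^b)$. For all large $n$ there is an admissible nondegenerate Barsotti--Tate datum $\dd'$ over $\A_n$ with partition $I'\sqcup J'$, with the same $h$ and $c$ as $\dd$, with $\alpha'=\alpha\,\delta(\lambda)$, and with normalized matrix $S'^\natural$.

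At every point where $q$ has order $p^{2n}$, there is an isomorphism of $(\varphi,\Gamma)$-modules $D(\dd')\cong D(\dd)$.
\end{theo}
\begin{proof}
We have $|\lambda|=\tau^{p-1}$. So for large $n$ these formulas define a nondegenerate datum over $\A_n$. The matrix $S'^\natural$ does not depend on $n$. Hence \eqref{split} and \eqref{local}, with their estimates, hold for $\dd'$ as well. The matrices $\Xi_b$ are the same for both data.

\emph{Step 1: a substitute for $t$.} Put
\[t_n=\prod_{0\leq b<p^n}x_b\Big/\prod_{0<b<p^n}(1-Q^b).\]
This is a unit on $\Omega$, since for $p\mid b$ the zeros of $x_b$ lie in $|u|\leq|\varpi|^{2p}$.

The following approximations hold up to a relative error $|\varpi|^{p^n}$. On the outer circle, $x_b$ is $1-z^{p^n}$ for every $b$. On the inner circle, $x_b$ is $1-z^{p^n}$ if $p\mid b$, and $1-Q^b$ if $b\in\Sigma$. On the outer circle, $\varphi(1-z^{p^n})$ is $(1-z^{p^n})^p$. Multiplying them we obtain
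\begin{equation}\label{phit}
\big|\lambda t_n/\varphi(t_n)-1\big|\leq|\varpi|^{p^n}\quad\text{on the outer circle.}
\end{equation}

On $\Delta_b$ we write $x_{b'}=(1-Q^{b'-b})+Q^{b'-b}x_b$. For $b'\neq b$, the differences $b'-b$ represent the nonzero classes modulo $p^n$. Thus \eqref{sizes} gives
\begin{equation}\label{tlocal}
t_n=v_0\,v\,x_b,
\end{equation}
where $v_0$ is a function of $\pi$ with $|v_0-1|\leq\tau^{p-1}$, and $v$ is a unit on $\Delta_b$ of absolute value $1$ that is congruent to $1$ modulo $x_b$.

\emph{Step 2: gluing.} On $\Omega$ put $\Psi_\Omega=U\delta(t_n)U'^{-1}$. Let $Z_b=(1+H_b)\Xi_b(1+S^\natural/x_b)$, and define $Z'_b$ in the same way for $\dd'$. By Lemma \ref{algebra}, the matrix
\[\Psi_b=Z_b\,\delta(vx_b)\,Z_b'^{-1}\]
is analytic and invertible on $\Delta_b$. By \eqref{local} and \eqref{tlocal}, on $\partial\Delta_b$ we have
\[\Psi_\Omega\Psi_b^{-1}=Z_b\,(1+E_b)\big(1-\delta(t_n)E'_b\delta(t_n)^{-1}\big)\delta(v_0)\,Z_b^{-1}.\]
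Now $E'_b$ is an $I'\times J'$ matrix, and $j_0\in I'$, $i_0\in J'$. So conjugation by $\delta(t_n)$ multiplies its entries by $1$, $t_n$ or $t_n^2$, and $|t_n|=\eta<1$. Moreover $|Z_b^{\pm1}|\ll\eta^{-1}$. Therefore
\begin{equation}\label{margin}
|\Psi_\Omega\Psi_b^{-1}-1|\ll\tau^{p-1}\eta^{-5}\leq\tau^{1/6}.
\end{equation}
This is where we use $p\geq7$. For large $n$ the left hand side of \eqref{margin} is at most $|\varpi|^{p^n}$.

We now apply the usual proof of Cartan's lemma. A matrix $X$ on $\coprod_b\partial\Delta_b$ can be written as $X_\Omega+X_\Delta$, where $X_\Omega$ is the sum of the polar parts of its Laurent expansions. Then $X_\Omega$ is analytic on $\Omega$, $X_\Delta$ is analytic on $\coprod_b\Delta_b$, and both are bounded by $|X|$. If $|X|<1$, then
\[\big|(1+X_\Omega)^{-1}(1+X)(1+X_\Delta)^{-1}-1\big|\leq|X|^2.\]
Iterating, we find matrices $g_\Omega$ on $\Omega$ and $g_b$ on $\Delta_b$, all within $|\varpi|^{p^n}$ of the identity, with $g_\Omega\Psi_\Omega=g_b\Psi_b$ on $\partial\Delta_b$. These products glue to an invertible matrix $\Psi$ on $\Ycal$. The matrices $\Psi^{\pm1}$ are moderate on the boundary circles of $\Ycal$, hence on $\Ycal$.

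\emph{Step 3: the Frobenius.} By \eqref{split}, on the outer circle we have
\[\Psi P'\varphi(\Psi)^{-1}=g_\Omega\,U\alpha\,\delta\big(\lambda t_n/\varphi(t_n)\big)\,\varphi(U)^{-1}\varphi(g_\Omega)^{-1}.\]
Together with \eqref{phit} this gives $|\Psi P'\varphi(\Psi)^{-1}-P|\ll|\varpi|^{p^n}$. By Remark \ref{open}, $\dd'$ is admissible over $\A_n$ for large $n$.

\emph{Step 4: the points where $q$ has order $p^{2n}$.} Here $\lambda=p$ and $E_b=E'_b=0$. Put
\[\Psi^*=U\delta(-p^nt)U'^{-1}.\]
By Remark \ref{special} and Lemma \ref{algebra}, $\Psi^*$ is analytic and invertible on $\Ycal$. It satisfies $\Psi^*P'=P\varphi(\Psi^*)$, so it extends to an isomorphism of $\varphi$-modules over the Robba ring. This isomorphism sends $e'$ to $e\,\delta(-p^nt)$. Since $\gamma(t)=\gamma\cdot t$, Remark \ref{special} shows that it commutes with $\Gamma$.
\end{proof}

\section{The main theorem}\label{secmain}

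\subsection{Existence of arcs}

\begin{prop}\label{existence}
Let $a\geq a(\bar\rho)$ be adapted to $\bar\rho$. Then there is an admissible nondegenerate Barsotti--Tate datum with $|I|=a$.
\end{prop}

We first give a criterion for admissibility. Let $s\in\Q^d$ satisfy $\sum_ls_l=0$ and $m_l:=s_l+\theta_l\in\Z$. Then $s_l\equiv\vartheta_l-\vartheta_{l+1}$ modulo $\Z$, so no $s_l$ is zero. Put $I=\{l\mid s_l>0\}$ and $J=\{l\mid s_l<0\}$. Let $\varpi_1$ be a power of $\pi^M$ with $|\varpi|^p<|\varpi_1|<|\varpi|$, and put $y=u/\varpi_1$. We consider Barsotti--Tate data with
\[h_l=m_l-k_l,\qquad\alpha_l=\varpi_1^{(p-1)s_l}.\]

Let $T_{ij}\in\Ocal[[\pi]][y^{\pm1}]$. Assume that all exponents in the reduction $\bar T_{ij}\in\F[y^{\pm1}]$ are congruent to $m_j-m_i$ modulo $p-1$. For $\theta\in\mathbb R/(p-1)\Z$ we define a matrix $\Mcal(\theta)$ as follows.
\begin{itemize}
\item Its rows are the pairs $(i,\xi)$ with $0<\xi\leq(p-1)s_i$ and $\xi\equiv\theta_i-\theta$.
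\item Its columns are the pairs $(j,\xi')$ with $0\leq\xi'<-(p-1)s_j$ and $\xi'\equiv\theta-\theta_j$.
\item The corresponding entry is the coefficient of $y^{-(s_i-s_j+\xi+\xi')}$ in $\bar T_{ij}$.
\end{itemize}
We have $\theta_{l+1}\equiv\theta_l-(p-1)s_l$ modulo $p-1$. So the rows and the columns count the downward and the upward crossings of $\theta+(p-1)\Z$ by a closed walk in $\mathbb R$ with steps $-(p-1)s_l$. Hence $\Mcal(\theta)$ is a square matrix, possibly empty. It changes only when $\theta$ passes one of the $\theta_l$, so at most $d$ matrices occur.

\begin{lem}\label{birkhoff}
Assume that every $\Mcal(\theta)$ is invertible. Assume that, after a change of basis on $\Ycal$ that is moderate with moderate inverse, the Frobenius matrix of $D(\dd)$ is $(1+(T_{ij}+E_{ij}))\alpha$, where
\[|E_{ij}|\,|y|^{p(s_i-s_j)}\leq|\pi|^\epsilon\]
on the outer circle, for some $\epsilon>0$. Then $\dd$ is admissible over $\A_n$ for large $n$.
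\end{lem}
\begin{proof}
Put $T=1+(T_{ij})$ and $E=(E_{ij})$. The matrix $y^sTy^{-ps}$ has determinant $1$. It is the transition matrix of a vector bundle of degree $0$ on the projective line over $\Ocal[[\pi]]$ with coordinate $y^{1/M}$.

A section of the special fiber that vanishes at infinity is a vector $f\in\F[y^{\pm1/M}]^d$ with two properties: the exponents of $f_l$ are at least $-s_l$, and those of $(\bar T^{-1}f)_l$ are less than $-ps_l$. Thus $f_j$ is a combination of the $y^{-s_j+\xi'}$ with $0\leq\xi'<-(p-1)s_j$. Moreover the coefficient of $y^{-s_i-\xi}$ in $\sum_j\bar T_{ij}f_j$ vanishes for $0<\xi\leq(p-1)s_i$. This linear system is the direct sum of the $\Mcal(\theta)$ for $\theta\in\frac1M\Z/(p-1)\Z$. So the $f_j$ vanish, and then so do the $f_i$.

Hence the special fiber is trivial, and so is the bundle. We obtain a unique factorization
\[y^sTy^{-ps}=B_+B_-,\qquad B_\pm\in\GL_d\big(\Ocal[[\pi]][y^{\pm1/M}]\big),\qquad B_+(0)=1.\]
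Apply the uniqueness to the action of the $M$-th roots of unity on $y^{1/M}$. It shows that $g=y^{-s}B_+u^s$ and $u^{-s}B_-(\infty)u^{ps}$ involve only integral powers of $u$.

Let $\varphi_0$ be the substitution $u^{1/M}\mapsto u^{p/M}$. Then $\alpha\varphi_0(y^{-s})=y^{-ps}$, and therefore
\[u^sg^{-1}(T+E)\alpha\,\varphi_0(g)u^{-ps}=B_-\,(1+y^{ps}Ey^{-ps})\,\varphi_0(B_+).\]
On the outer circle, $|y^{-1}|$ and $|\varphi_0(y)|$ are positive powers of $|\pi|$. So the right hand side is within a positive power of $|\pi|$ of the value $C_0$ of $B_-(\infty)$ at $\pi=0$. As $g$ is a Laurent polynomial, replacing $\varphi_0(g)$ by $\varphi(g)$ causes an error of at most $|p|\,|\pi|^{-C}$. This is at most $|\pi|$ on $\A_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
By Remark \ref{open}, a small change of $S$ makes an admissible datum nondegenerate. So it suffices to satisfy the hypotheses of Lemma \ref{birkhoff}. We will use the congruence
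\begin{equation}\label{powersum}
\sum_{b=1}^{p-1}b^{-\beta}z^b\equiv-\frac{u^\beta}{\beta!}\pmod{(p,u^{\beta+1})}\qquad(0\leq\beta\leq p-2),
\end{equation}
which follows by expanding $z^b=\sum_v\binom bvu^v$. Note that the tame part of $\chi_{ij}$ is $\omega^{m_i-m_j-1}$.

\emph{Case {\rm(a)}.} Take $s_l=\vartheta_l-\vartheta_{l+1}$, so that $m_l=r_l$ and $|I|=a(\bar\rho)$. Take $\varpi_1=\varpi\pi^M$, and take any $c_l$ that are distinct modulo $p$. Put
\[T_{ij}=y^{-(r_i-r_j)}/c_{ij}\ \text{ if }r_i>r_j,\qquad T_{ij}=0\ \text{ otherwise.}\]
Let $0\leq\theta<p-1$. The rows of $\Mcal(\theta)$ are the $i$ with $\theta_{i+1}\leq\theta<\theta_i$, and its columns are the $j$ with $\theta_j\leq\theta<\theta_{j+1}$. For such a pair, the positive number $s_i-s_j+\xi+\xi'$ equals $r_i-r_j$. So $\Mcal(\theta)$ is a Cauchy matrix $(1/(c_i-c_j))$, and it is invertible.

It remains to choose $S$. Let $\mu=r_i-r_j$. If $\mu\leq0$ we take $S_{ij}=0$. Otherwise, \eqref{defell} shows that on the outer circle
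\[\Big|\ell_{ij}-\sum\nolimits_{b=1}^{p-1}b^{\mu-1}z^b/(1-z^p)\Big|\leq1.\]
If $\mu\geq2$, then \eqref{powersum} shows that $\ell_{ij}$ is $u^{-\mu}/(p-\mu)!$ up to a relative error $|\varpi|$. We take $S_{ij}=(p-\mu)!\,\varpi_1^\mu/c_{ij}$.

If $\mu=1$, the sum above equals $\varphi(u^{-1})-u^{-1}$. We subtract $S_{ij}(\alpha_j/\alpha_i)u^{-1}w_i$ from $w_j$. This replaces $\ell_{ij}$ by $(\alpha_j/\alpha_i-1)u^{-1}$, up to an error bounded by $1$. We take $S_{ij}=\varpi_1c_{ij}^{-1}(\alpha_j/\alpha_i-1)^{-1}$.

In all cases $|E_{ij}|\leq|\varpi|=|\pi|^{3(p-1)M}$, while $|y|^{p(s_i-s_j)}\leq|\pi|^{-2pM}$. So Lemma \ref{birkhoff} applies.

\emph{Case {\rm(b)}.} Let $I$ be as in condition (b), let $J$ be its complement and fix $j_*\in J$. Put $s_i=\{-\theta_i\}$ and $s_j=\{-\theta_j\}-1$, and then subtract $a-a(\bar\rho)$ from $s_{j_*}$. Since $\sum_l\{-\theta_l\}=d-a(\bar\rho)$, we get $\sum_ls_l=0$. It follows that $0<s_i-s_j<d$.

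Let $\theta_{ij}\in[0,p-1)$ represent $\theta_i-\theta_j$. As $r_i$ and $r_j$ are distant, we have $d+2<\theta_{ij}<p-d-3$. So $\mu_{ij}=\theta_{ij}+s_i-s_j$ is an integer congruent to $m_i-m_j$ modulo $p-1$, and $\beta_{ij}=p-\mu_{ij}$ satisfies
\begin{equation}\label{nowrap}
0\leq\beta_{ij}\leq p-2-(d+1).
\end{equation}
Take $\varpi_1=\pi^{6pM}$, so that $\varpi_1^{p-1}=\varpi^{2p}$. Take $S_{ij}=\sigma_{ij}\varpi_1^{\mu_{ij}}$, where $\sigma_{ij}\in\Ocal$ and the $c_l$ are still to be chosen.

For $m<p$, formula \eqref{coset} shows that the Mahler coefficients attached to $\chi_{ij}$ satisfy
\[F_{b,m}\equiv b^{-\beta_{ij}-m}\big(c_{ij}\varpi_1^{p-1}\big)^m\pmod{\big(p,\varpi_1^{(p-1)(m+1)}\big)}.\]
Multiply the terms $m\leq d+1$ of \eqref{defell} by $S_{ij}$, and apply \eqref{powersum} and \eqref{nowrap}. Up to an error $|p|\,|\pi|^{-C}$ on the outer circle, their sum is an element $T_{ij}\in\Ocal[[\pi]][y^{\pm1}]$ with
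\[\bar T_{ij}=\sigma_{ij}\sum_{m=0}^{d+1}\frac{(-c_{ij})^m}{(\beta_{ij}+m)!}\,y^{-\mu_{ij}-(p-1)m}.\]
The remaining terms are bounded by $|\varpi|^{p(d+1)}$. On the outer circle $|y|=|\varpi|^{-(p+1)/(p-1)}$. The existence of distant digits forces $p\geq2d+8$, so $d(p+1)/(p-1)<d+1$. Hence the estimate required in Lemma \ref{birkhoff} holds on $\A_n$ for large $n$.

In $\Mcal(\theta)$ we have $\xi+\xi'=\theta_{ij}+(p-1)m$ with $0\leq m<d$, and the corresponding entry is $\sigma_{ij}(-c_{ij})^m/(\beta_{ij}+m)!$. Each $i$ gives at most one row, and each $j\neq j_*$ gives at most one column. The index $j_*$ gives $v\leq d-1$ columns, along which $m$ takes consecutive values.

Put $c_{j_*}=0$ and select any $v$ rows. Consider the minor formed by these rows and the columns of $j_*$. It is a monomial in the $\sigma_{ij_*}$ and the $c_i$, times a polynomial over $\F_p$ of degree at most $d-2$ in each $c_i$. This polynomial is nonzero, because distinct permutations contribute distinct monomials.

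Multiply these polynomials, one for each of the at most $d$ matrices, with $\prod_{l<l'}(c_l-c_{l'})$. The product has degree at most $d(d-2)+d-1<p$ in each variable. So it is nonzero at some point with coordinates in $\F_p$, and we let $c$ be a lift of this point. By Laplace expansion, each $\det\Mcal(\theta)$ is now a nonzero polynomial in the $\sigma_{ij}$. After enlarging $\F$ we can choose the $\sigma_{ij}$ so that none of these determinants vanishes.
\end{proof}

\subsection{An infinite fern of arcs}
Fix $0<a<d$. Let $\Dcal$ be the set of admissible nondegenerate Barsotti--Tate data $\dd$, over any of the $\A_n$, with $|I|=a$ and $\bar\rho_\dd\cong\bar\rho$.

\begin{theo}\label{fern}
If $\Dcal$ is not empty, then the union of the arcs $f_\dd$, $\dd\in\Dcal$, is Zariski-dense in $\Spec R_{\bar\rho}[1/p]$.
\end{theo}
\begin{proof}
Since $\Q_p$ contains no nontrivial $p$-th root of unity, the framed deformation ring of $\bar\rho$ is a domain, flat of relative dimension $2d^2$ over $\Ocal$ \cite[Theorems 1.1 and 1.2]{BIP}. So $R_{\bar\rho}[1/p]$ is a domain of dimension $d^2+1$. Let $Z$ be the reduced closure of the union of the arcs. It suffices to find a regular closed point of $Z$ whose tangent space has dimension at least $d^2+1$.

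For each $\dd\in\Dcal$, consider the points $\pi_0$ where $q$ has order $p^{2n}$. Here we take $n$ so large that no $S^\natural_{ij}$ vanishes on $\A_n$ and Theorem \ref{pivot} applies to every pair $(i_0,j_0)$. There are infinitely many such points on each arc, so their images are dense in $Z$. The regular locus of $Z$ is open and dense. Hence we may fix $\dd$, $n$ and $\pi_0$ such that $Z$ is regular at $f_\dd(\pi_0)$.

Let $L'$ be the residue field of $\pi_0$ and let $V$ be the corresponding representation. Let $\mathcal T\subset H^1(\Gcal,\ad V)$ be the tangent space of $Z$, with scalars extended to $L'$. It contains the tangent vector of every arc from $\Dcal$ that passes through $V$. By Theorem \ref{pivot}, these include the arcs of the data $\dd'$ attached to all pairs $(i_0,j_0)$.

By Remark \ref{special} and \cite{Be}, $V$ is crystabelline, and the elements $t^{-k_l}e_l$ form a basis of its crystalline module over $\Q_p(\mu_{p^{2n}})$. Localizing at $z=q^{-1}$, we identify $W=D_{\rm dR}(V)$ with the span of $v_i=p^{-n}t^{-1}e_i$ and $v_j=e_j$. By \eqref{local} for $b=1$, the only nontrivial step $F$ of the Hodge filtration is spanned by the vectors
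\[v'_j=v_j+\sum\nolimits_iS^\natural_{ij}v_i.\]
The lines $L'v_l$ are the eigenlines of the distinct characters $\chi_l$. So they are the same for $\dd$ and for all the $\dd'$. Let $\mathfrak p\subset\End(W)$ be the stabilizer of $F$. It has dimension $d^2-a(d-a)$.

For a deformation $\tilde V$ of $V$ to the dual numbers $L'[\varepsilon]$, Fontaine's nilpotent operator on $D_{\rm pdR}(\tilde V)$ has the form $\varepsilon\nabla(\tilde V)$. This defines a linear map
\[\nabla:H^1(\Gcal,\ad V)\longrightarrow\mathfrak p,\]
which vanishes on de Rham deformations. The functor $D_{\rm pdR}$ is exact on $(\varphi,\Gamma)$-modules with integral Sen weights. In rank one, $\nabla$ is the derivative of the weight, up to a universal sign. See \cite{Fo} and \cite[\S3]{BHS} for these facts. We prove two claims, which together give $\dim\mathcal T\geq d^2+1$.

\emph{Claim 1: $\dim(\mathcal T\cap\ker\nabla)\geq1+a(d-a)$.} Multiply one of the functions $\alpha_l$ or $S_{ij}$ by $1+\pi^N(q^{p^{2n}}-1)$, with $N$ large. By Remark \ref{open} we get a datum in $\Dcal$ with the same fiber at $\pi_0$. The difference of the two tangent vectors is the deformation in which only this parameter moves. As $q^{p^{2n}}-1$ has a simple zero at $\pi_0$, it follows that $\mathcal T$ contains all first order deformations of $(\alpha,S)$ with constant characters.

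Remark \ref{special} applies to these deformations without change, so they are crystabelline and lie in $\ker\nabla$. An isomorphism between one of them and the trivial deformation is diagonal in the basis $t^{-k_l}e_l$. It forces $\alpha$ to be constant and $S$ to change by conjugation with a diagonal matrix. So the $d+a(d-a)$ parameters map to $H^1(\Gcal,\ad V)$ with a kernel of dimension at most $d-1$.

\emph{Claim 2: $\nabla(\mathcal T)=\mathfrak p$.} Let $W_I$ be the span of the $v_i$, so that $W=W_I\oplus F$. Let $\mathfrak t_I\subset\mathfrak p$ consist of the elements that preserve each line $L'v_i$ and each space $W_I+L'v_j$. These are the endomorphisms that are diagonal in the basis $(v_i,v'_j)$. Define $\mathfrak t_{I'}$ in the same way.

The module $D(\dd)$ has the corresponding submodules in the whole family, and $\kappa_l$ has weight $k_l+c_l\log q$. So $\nabla$ maps the tangent vector of $f_\dd$ to the element of $\mathfrak t_I$ with eigenvalues $(c_l)$, times a nonzero constant. For large $N$ we may replace $c$ by any element of $c+p^N\Z_p^d$. This neither leaves $\Dcal$ nor changes the fiber at $\pi_0$. Hence $\mathfrak t_I\subset\nabla(\mathcal T)$. The same argument for the data $\dd'$ gives $\mathfrak t_{I'}\subset\nabla(\mathcal T)$ for every pair $(i_0,j_0)$.

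Let $(v_i^*,v_j^*)$ be the basis dual to $(v_i,v'_j)$. For $i\neq i_0$ and $j\neq j_0$, the space $\mathfrak t_{I'}$ contains the three elements
\[v_i\otimes\big(v_i^*-\sigma^{-1}S^\natural_{ij_0}v_{i_0}^*\big),\qquad v_{j_0}\otimes v_{i_0}^*,\qquad\big(v'_j-\sigma^{-1}S^\natural_{i_0j}v'_{j_0}\big)\otimes v_j^*,\]
where $\sigma=S^\natural_{i_0j_0}$. Indeed, they are multiples of its projectors indexed by $i$, $j_0$ and $j$. The space $\mathfrak t_I$ contains $v_i\otimes v_i^*$ and $v'_j\otimes v_j^*$, and no entry of $S^\natural$ is zero. So the three elements show in turn that $\nabla(\mathcal T)$ contains
\[v_i\otimes v_{i_0}^*,\qquad v'_{j_0}\otimes v_{i_0}^*,\qquad v'_{j_0}\otimes v_j^*.\]
As the indices vary, these elements and $\mathfrak t_I$ span $\mathfrak p$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Passing to the dual replaces $r_l$ by $p-1-r_l$ and $a(\bar\rho)$ by $d-a(\bar\rho)$. It replaces $\kk$ by a weight with a jump at $d-a$, and $d-a$ is adapted to the dual of $\bar\rho$. So we may assume that $a\geq a(\bar\rho)$. Let $\dd$ be a datum as in Proposition \ref{existence}.

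The representation $\bar\rho_\dd$ is a twist of $\bar\rho$. Twisting by the Teichm\"uller lift of a character identifies the two deformation rings and preserves the crystabelline points of weight $\kk$. It does not change the $\theta_l$ modulo $\Z$, so it does not affect Definition \ref{defadm}. We may therefore apply Theorem \ref{fern} to $\bar\rho_\dd$, for which the set $\Dcal$ is not empty.

Let $f\in R_{\bar\rho_\dd}$ vanish at all crystabelline points of weight $\kk$. By Proposition \ref{weights} it vanishes on every arc from $\Dcal$. By Theorem \ref{fern} it is zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Theorem \ref{Thm2} is the case of Theorem \ref{Thm3} in which $\kk$ has $a(\bar\rho)$ entries equal to $1$ and the others equal to $0$.

If $\bar\rho$ is generic, then $p\geq d(d+4)$ and every $0<a<d$ is adapted. So Theorem \ref{Thm3} gives density whenever $k_1\neq k_d$. Conversely, a crystabelline representation with $k_1=k_d$ has a Tate twist that becomes unramified over an abelian extension of $\Q_p$. It therefore has abelian image and cannot lift $\bar\rho$. So in that case there are no crystabelline points of weight $\kk$ at all.
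\end{proof}

\end{document}
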